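# The optimal additive error in approximating the minimum bribery size for Borda's rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem of finding the fewest voters whose ballots must be changed to elect a given candidate under Borda's rule with $m$ candidates. The problem is NP-hard. The best previous algorithm exceeds the optimum $k$ by $\sqrt k$ times logarithmic factors. We show that a linear relaxation can be rounded, deterministically and in polynomial time, with an additive error of $O(m^{1/3})$, and that no smaller order of error is attainable unless P = NP. More precisely, when $k$ is of order $m^\kappa$, the best possible error has order $\sqrt{k\ln m}$ for $0<\kappa<2/3$ and order $m/k$ for $2/3\le\kappa<1$. (The logarithm in the lower bound assumes $\mathrm{NP}\not\subseteq\mathrm{BPP}$.) Thus, beyond $k=m^{2/3}$, larger briberies can be computed more accurately than smaller ones.

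*Key words and phrases:* Borda, scoring rule, bribery, manipulation, approximation algorithm, linear programming, discrepancy.

*JEL Classification Numbers:* D71, D72, C61.

## 1. Introduction

The theorem of Gibbard and Satterthwaite [7, 14] shows that no reasonable voting rule is immune to insincere voting. One response is to ask how many voters it takes to secure a desired result, and how hard that number is to compute.

Two versions of the question have become standard. In the *manipulation* problem, new voters join the election, and only their ballots have to be chosen. In the *bribery* problem, introduced in [5], the voters must first be selected from the existing electorate, and their ballots are then replaced. For Borda's rule both problems are NP-hard [2, 4].

For manipulation, this is a slight obstacle: Zuckerman, Procaccia and Rosenschein [17] showed that a greedy algorithm needs at most one voter more than the optimum. For bribery, the strongest result known to us is that of Keller, Hassidim and Hazon [8]. They round a linear program at random and obtain, for a class of rules that includes Borda's, a bribery of size $k+\tilde O(\sqrt k)$ when the optimum is $k$. Here $\tilde O$ hides logarithmic factors. As far as we know, it has remained open whether this error can be reduced, and even whether a bounded number of extra voters suffices.

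This paper answers both questions. The error can be reduced to $O(m^{1/3})$, however many voters there are, and this order is optimal unless P = NP. We also find the optimal order of the error whenever $k$ is of order $m^\kappa$ with $0<\kappa<1$. The precise statements are Theorems 12 and 15.

Our approach comes from Pritchard and Wilson [12], who studied manipulating coalitions in large random electorates with a fixed number of candidates. They express the recruitment of a coalition as an integer program, and pay for dropping integrality with a number of extra recruits that depends only on the rule (it is of order $m!$). They then show that the recruits have so much freedom in choosing their new ballots that only two linear conditions matter. We apply both ideas to arbitrary elections with many candidates. Here the freedom in the new ballots does not remove the constraints, but it makes most of them tolerant of rounding errors. Methods from discrepancy theory [9, 11, 15] let us direct the errors towards the tolerant constraints.

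Our notation is as follows. There are $n$ voters, whose ballots are listed in the input, and $m\ge3$ candidates. A positional rule has a score vector $1=w_1\ge\cdots\ge w_m=0$, with mean $\bar w$. Borda's rule is $w_j=(m-j)/(m-1)$. Voter $i$ gives $\sigma_i(c)$ points to candidate $c$, whose total score is $|c|$. The briber's candidate is $p$, the set of the other candidates (the *rivals*) is $R$, and $q=m-1$.

The *minimum bribery size* $MBS$ is the least number of ballots that must be replaced for the score of $p$ to match or exceed that of every rival. Our results for Borda's rule hold equally if $p$ must be the sole winner. For a vector $y$ and a set $S$ we write $y(S)=\sum_{j\in S}y_j$. The symbols $K_0,K_1,\ldots$ denote absolute constants.

Section 2 collects the rounding results that we need. Section 3, the main part of the paper, develops the approximation algorithm. Section 4 proves the matching hardness results, and section 5 compares the two bounds. Section 6 concludes.

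## 2. Rounding results for ballots and for voters

Moving $p$ to the top of a ballot never reduces its lead over a rival, so bribed voters may be assumed to rank $p$ first. Such a ballot distributes $w_2,\ldots,w_m$ among the rivals. Let $P\subseteq\mathbf R^R$ be the convex hull of these distributions. Equivalently, $y\in P$ if $y_c=\sum_{j=2}^mY_{cj}w_j$ for some doubly stochastic matrix $Y$.

Let $f(s)$ be the sum of the $s$ smallest entries of $w$. For Borda's rule, $f(s)=s(s-1)/(2q)$. The following dual description of $P$ is classical (see [13]).

**Proposition 1.** Let $g\in\mathbf R^R$ and $k\ge0$. There is a $y\in P$ with $ky\le g$ if and only if $g(S)\ge kf(|S|)$ for every $S\subseteq R$.

*Proof.* The condition is necessary, since $y(S)\ge f(|S|)$ for all $y\in P$. Conversely, if no such $y$ exists, there is a separating vector $u\ge0$ with $u\cdot g<k\,u\cdot y$ for all $y\in P$. Write $u$ as a non-negative combination of the indicators of nested sets $S_1\subset S_2\subset\cdots$. Some ballot $y$ has $y(S_t)=f(|S_t|)$ for every $t$ at once. Hence $g(S_t)<kf(|S_t|)$ for some $t$. ∎

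Fractional ballots are easily made into real ones. Arguments of the following kind appear in [4, 16].

**Proposition 2.** Given $y\in P$ and an integer $k\ge0$, one can find in polynomial time $k$ ballots that rank $p$ first and give each rival $c$ at most $ky_c+1$ points in total.

*Proof.* Find a doubly stochastic $Y$ representing $y$, and regard $kY$ as a network flow as follows. For each rival $c$, send $k$ units along a path with nodes $(c,m),(c,m-1),\ldots,(c,2)$. Node $(c,j)$ diverts $kY_{cj}$ units to a node $j$, which passes $k$ units to the sink. The arc entering $(c,j)$ then carries $\sum_{i\le j}kY_{ci}$.

By the integrality theorem for flows, there is a flow in which each arc value has been rounded up or down to an integer. This gives a non-negative integer matrix $Z$ whose rows and columns all sum to $k$, with $\sum_{i\le j}Z_{ci}\le\sum_{i\le j}kY_{ci}+1$. Therefore
$$\sum_jZ_{cj}w_j=\sum_{j=2}^{m-1}(w_j-w_{j+1})\sum_{i\le j}Z_{ci}\le ky_c+1 .$$
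By König's theorem, $Z$ is a sum of $k$ permutation matrices. These are the required ballots. ∎

Rounding a fractional set of voters is harder. We use the partial colouring theorem of Lovett and Meka [11], in the deterministic form due to Levy, Ramadas and Rothvoss [9, Theorem 1]. Their statement is one-sided; we apply it to each vector and its negative.

**Proposition 3** ([9]). Let $v_1,\ldots,v_r\in\mathbf R^\nu$ and $x^0\in[-1,1]^\nu$, and let $\lambda_1,\ldots,\lambda_r\ge0$ satisfy $\sum_j\exp(-\lambda_j^2/16)\le\nu/64$. One can find in deterministic polynomial time an $x\in[-1,1]^\nu$, with at least half of its coordinates equal to $\pm1$, such that
$$|v_j\cdot(x-x^0)|\le K_0\lambda_j\|v_j\|_2\qquad\text{for all }j .$$

We need the errors to be graded, with the earliest rows receiving the smallest errors, as in the work of Beck and Spencer [1]. Let
$$\psi(j,N)=\min\left\{\sqrt j,\ \sqrt{N\ln(e+j/N)}\right\}.$$
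For $j,N\ge1$, this function is at least 1 and is non-decreasing in both arguments. Multiplying either argument by $\alpha\ge1$ multiplies $\psi$ by at most $\sqrt\alpha$.

**Proposition 4.** Given $a_1,\ldots,a_r\in[-1,1]^N$, one can find in polynomial time an $x\in\{-1,1\}^N$ with $|a_j\cdot x|\le K_1\psi(j,N)$ for all $j$.

*Proof.* Start from $x=0$. While there are $\nu>200$ coordinates different from $\pm1$, apply Proposition 3 to those coordinates, with
$$\lambda_j^2=32\max\{0,\ \ln(200j/\nu)\}.$$
This is permissible, because
$$\sum_je^{-\lambda_j^2/16}\le\int_0^\infty\min\left\{1,\left(\frac{\nu}{200u}\right)^2\right\}du=\frac{\nu}{100}.$$
Round the last 200 or fewer coordinates arbitrarily, at a cost of $O(1)$ in each row.

Fix $j$, and let $\nu^*=\min\{N,200j\}$. Only stages with $\nu\le\nu^*$ change $a_j\cdot x$. Since $\nu$ is at least halved at each stage, for each integer $u\ge0$ there is at most one stage with $2^{-u-1}\nu^*<\nu\le2^{-u}\nu^*$. The restricted row has norm at most $\sqrt\nu$, so that stage contributes
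$$O\left(\sqrt{2^{-u}\nu^*\left(u+1+\ln(200j/\nu^*)\right)}\right).$$
The total is $O\big(\sqrt{\nu^*(1+\ln(200j/\nu^*))}\big)$. This is $O(\sqrt j)$, because $1+\ln\alpha\le\alpha$. It is also $O\big(\sqrt{N\ln(e+j/N)}\big)$, whether $\nu^*=N$ or $\nu^*=200j\le N$. ∎

**Proposition 5.** Let $a_1,\ldots,a_r\in[-1,1]^n$, and let $z\in[0,1]^n$ have $\sum_iz_i\le k$, where $k\ge1$. One can find in polynomial time a $\hat z\in\{0,1\}^n$ with $\sum_i\hat z_i\le k$ and
$$|a_j\cdot(\hat z-z)|\le K_2\,\psi(j,k)\qquad\text{for all }j .$$

*Proof.* We remove one binary digit at a time, following [10]. First truncate each $z_i$ to $\lceil\log_2n\rceil$ binary places. This changes each $a_j\cdot z$ by at most 1.

Suppose the coordinates are multiples of $2^{-\ell}$, where $\ell\ge1$, and have sum at most $k$. At most $2^\ell k$ of them are odd multiples. Apply Proposition 4 to these, negate the signs if necessary so that their sum is at most 0, and add $2^{-\ell}$ times each sign to its coordinate.

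The coordinates are now multiples of $2^{-\ell+1}$ in $[0,1]$, and their sum has not increased. Row $j$ has changed by at most
$$K_12^{-\ell}\psi(j,2^\ell k)\le K_12^{-\ell/2}\psi(j,k).$$
Summing over $\ell$ completes the proof. ∎

## 3. Approximations of the minimum bribery size

In this section we relax the bribery problem to a linear program, and show how to recover a real bribery from its solution. The argument has five steps.

- Each voter beyond the minimum buys a fixed lead for $p$ in the linear program (Proposition 6).
- Under Borda's rule, order the rivals by the points they receive from the fractional new ballots. The inequality of Proposition 1 then has spare room for any set that is far from being an initial segment (Proposition 8).
- The voters can be rounded so that the $j$th rival's error is $O(\sqrt j)$, while the average error on each initial segment is much smaller (Proposition 9).
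- The spare room absorbs most of these errors (Proposition 10 and Theorem 11).
- The remaining error is paid for with extra voters (Theorem 12).

Suppose we bribe a set $B$ of voters. The *headroom* of a rival $c$ is
$$g_c=|p|-|c|+\sum_{i\in B}\big(1-\sigma_i(p)+\sigma_i(c)\big).$$
If the new ballots rank $p$ first and give $x_c$ points to $c$, the final lead of $p$ over $c$ is $g_c-x_c$.

For $k\in\{1,\ldots,n\}$, let $L(k)$ be the optimal value of
$$\begin{aligned}
\max\quad&L\\
\text{s.t.}\quad&|p|-|c|+\sum_iz_i\big(1-\sigma_i(p)+\sigma_i(c)\big)-ky_c\ge L\qquad\forall c\in R\\
&\sum_iz_i=k,\qquad z\in[0,1]^n,\qquad y\in P .
\end{aligned}\tag{1}$$
With $y$ written in terms of a doubly stochastic matrix, this is a linear program of polynomial size.

**Proposition 6.** If $k\geq1$ and $MBS\le k<k'\le n$, then $L(k')\ge(k'-k)(1-\bar w)$.

*Proof.* A successful bribery of $k$ voters gives a feasible point $(z,y)$ of (1) with $L=0$. Bribing all $n$ voters, and sharing the points equally among the rivals, gives a feasible point $(\mathbf 1,y')$ with
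$$L=n\left(1-\frac{m\bar w-1}{m-1}\right)\ge n(1-\bar w).$$
Let $\alpha=(k'-k)/(n-k)$. Then $(1-\alpha)z+\alpha\mathbf 1$ has sum $k'$, and $(1-\alpha)ky+\alpha ny'\in k'P$. This mixture has lead at least $\alpha n(1-\bar w)\ge(k'-k)(1-\bar w)$. ∎

Now fix $k$ and an optimal solution $(z,y)$ of (1). Define $a_c\in[-1,1]^n$ by
$$a_{ci}=\tfrac12\big(1-\sigma_i(p)+\sigma_i(c)-y_c\big).$$
If $B$ has indicator vector $\hat z$, the *error* of rival $c$ is $\varepsilon_c=2a_c\cdot(\hat z-z)$. Directly from the definitions,
$$g_c\ge|B|\,y_c+L(k)+\varepsilon_c\qquad\forall c\in R .\tag{2}$$
This already gives a result for every positional rule.

**Corollary 7.** For any positional rule, a successful bribery of at most $MBS+O\big(\sqrt m/(1-\bar w)\big)$ voters can be found in polynomial time.

*Proof.* We may assume $MBS\ge1$. For each $k$, apply Proposition 5 to the $q$ vectors $a_c$. This gives $|B|\le k$ and $|\varepsilon_c|\le2K_2\sqrt m$. By (2) and Proposition 2, the bribery can be completed if $L(k)\ge2K_2\sqrt m+1$. By Proposition 6, this holds once $k\ge MBS+(2K_2\sqrt m+1)/(1-\bar w)$. If there is no such $k\le n$, bribe everyone. ∎

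For the rest of the paper the rule is Borda's, so that $\bar w=1/2$. We will improve on Corollary 7 by choosing the new ballots afresh after $B$ has been selected.

Number the rivals $1,\ldots,q$ so that $y_1\le\cdots\le y_q$. For a set $S$ of $s$ rivals, let
$$d(S)=\sum_{j\in S}j-\frac{s(s+1)}2 .$$
This measures how far $S$ is from the initial segment $\{1,\ldots,s\}$.

**Proposition 8.** For every set $S$ of $s$ rivals,
$$y(S)\ge f(s)+\frac{d(S)}{2q}.$$

*Remark.* If $y$ is a single ballot, then $y(S)=f(s)+d(S)/q$. The proposition says that every point of $P$ retains at least half of this spare room.

*Proof.* Let $F(j)=|S\cap\{1,\ldots,j\}|$ for $j=0,\ldots,q$, and let $\hat F$ be its least concave majorant. Put $h_j=\hat F(j)-\hat F(j-1)$ and $h_{q+1}=0$. Then $h_1\ge\cdots\ge h_q\ge0$.

Since $\hat F$ agrees with $F$ at $0$ and at $q$, summation by parts gives
$$y(S)-\sum_jh_jy_j=\sum_{j=1}^{q-1}(y_{j+1}-y_j)\big(\hat F(j)-F(j)\big)\ge0 .$$
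Summing by parts again, and using $y_1+\cdots+y_j\ge f(j)$, we have
$$\sum_jh_jy_j\ge\sum_j(h_j-h_{j+1})f(j)=\frac1q\sum_jh_j(j-1).$$

The points at which $\hat F=F$ divide $\{1,\ldots,q\}$ into intervals. On each of them, $h$ is constant and equals the proportion of the interval that lies in $S$. Let $S'$ be obtained by reflecting $S$ within each interval. Then
$$\sum_jh_j(j-1)=\frac12\sum_{j\in S}(j-1)+\frac12\sum_{j\in S'}(j-1)=\frac{s(s-1)}2+\frac{d(S)+d(S')}2 .$$
The result follows, since $d(S')\ge0$. ∎

Initial segments may have no spare room at all, so their errors must be controlled separately.

**Proposition 9.** If $k\ge2K_2$, one can find in polynomial time a set $B$ with $k/2\le|B|\le k$ whose errors satisfy
$$|\varepsilon_j|\le K_3\,\psi(j,k)\qquad\text{and}\qquad|\varepsilon_1+\cdots+\varepsilon_s|\le K_3\,s\sqrt{\ln m}$$
for all $j$ and $s$.

*Proof.* Let $h=\lfloor\log_2q\rfloor+1$. For $0\le u<h$, call $\{2^u,\ldots,2^{u+1}-1\}$ the $u$th *octave*. For $0\le v\le u$, divide it into $2^v$ intervals of length $2^{u-v}$, which we say have *depth* $v$. List all such intervals contained in $\{1,\ldots,q\}$, in order of increasing depth. An interval of depth $v$ then has rank at most $2^{v+1}h$ in the list.

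Apply Proposition 5 to the following rows.

- Row 1 is the all-ones vector.
- Row $2j$ is $a_j$.
- Row $2r+1$ is the average of the $a_j$ over the interval of rank $r$.

Any unused rows are zero. Row 1 gives $k-K_2\le|B|\le k$. Row $2j$ gives $|\varepsilon_j|\le2\sqrt2K_2\psi(j,k)$. For an interval $I$ of depth $v$ in the $u$th octave,
$$|\varepsilon(I)|\le2^{u-v}\cdot2K_2\sqrt{5\cdot2^vh}=O\big(2^{u-v/2}\sqrt h\big).$$

If $s$ lies in the $u$th octave, then $\{1,\ldots,s\}$ is the disjoint union of the earlier octaves and at most one interval of each depth from the $u$th. Two geometric sums now bound its total error by $O(2^u\sqrt h)=O(s\sqrt{\ln m})$. ∎

The next result shows how much of the error the spare room can absorb.

**Proposition 10.** Let $E,\beta,\mu>0$. Suppose that $|\varepsilon_j|\le E+\sqrt{\beta j}$ for all $j$, and $|\varepsilon_1+\cdots+\varepsilon_s|\le Es$ for all $s$. Then every set $S$ of $s\ge1$ rivals satisfies
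$$\varepsilon(S)+\frac{d(S)}\mu\ge-(3E+5\beta\mu)\,s .$$

*Proof.* Let $T$ be the symmetric difference of $S$ and $\{1,\ldots,s\}$, and put $u_j=|j-s-\frac12|$. Then $|T|\le2s$. Half of the elements of $T$ lie on each side of $s+\frac12$, so $d(S)=\sum_{j\in T}u_j$.

Let $A=\sqrt{2\beta s}$. Since $j\le2s+u_j$,
$$\sqrt{\beta j}\le A+\sqrt{\beta u_j}\le A+\frac{\beta\mu}2+\frac{u_j}{2\mu}.$$
Therefore
$$-\varepsilon(S)-\frac{d(S)}\mu\le Es+\sum_{j\in T}\left(|\varepsilon_j|-\frac{u_j}\mu\right)\le3Es+\beta\mu s+\sum_{j\in T}\varphi(u_j),$$
where $\varphi(u)=\max\{0,\ A-u/(2\mu)\}$.

Each of the values $\frac12,\frac32,\ldots$ occurs at most twice among the $u_j$. Since $\varphi$ is convex, $\varphi(i+\frac12)\le\int_i^{i+1}\varphi$. So the last sum is at most
$$2\int_0^\infty\varphi(u)\,du=2\mu A^2=4\beta\mu s .\qquad∎$$

We can now give a sufficient condition for a fractional bribery to yield a real one of no greater size. Let
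$$D(k)=\sqrt{\ln m}+\min\left\{\frac mk,\ \sqrt{k\ln\left(e+\frac m{k^{3/2}}\right)}\right\}.$$

**Theorem 11.** If $k\ge2K_2$ and $L(k)\ge K_4D(k)$, one can find in polynomial time a bribery of at most $k$ voters that makes $p$ the sole winner.

*Proof.* Take $B$ from Proposition 9, and let $\mu=2q/|B|\le4m/k$. The hypotheses of Proposition 10 can be met in two ways.

First, since $\psi(j,k)\le\sqrt j$, we may take $E=K_3\sqrt{\ln m}$ and $\beta=K_3^2$. This gives $3E+5\beta\mu=O(\sqrt{\ln m}+m/k)$.

Second, let $\eta=k^{3/2}/m$. From $e+j/k\le(e+1/\eta)(1+\eta j/k)$ we obtain
$$\psi(j,k)^2\le k\ln(e+1/\eta)+\eta j .$$
So we may take
$$E=K_3\left(\sqrt{\ln m}+\sqrt{k\ln(e+1/\eta)}\right),\qquad\beta=K_3^2\eta .$$
In this case $\beta\mu\le4K_3^2\sqrt k$.

The better of the two choices has $3E+5\beta\mu=O(D(k))$. Since $D(k)\ge1$, a suitable $K_4$ ensures that $L(k)\ge3E+5\beta\mu+2$.

Now sum (2) over a set $S$ of $s\geq1$ rivals, and apply Propositions 8 and 10:
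$$g(S)\ge|B|f(s)+\frac{d(S)}\mu+\varepsilon(S)+L(k)\,s\ge|B|f(s)+2s .$$
By Proposition 1 there is a $y'\in P$ with $|B|y'_c\le g_c-2$ for every rival $c$, and it can be found by linear programming. Proposition 2 converts it into ballots that give each $c$ at most $g_c-1$ points. So $p$ is the sole winner. ∎

It remains to pay for the lead that Theorem 11 requires. Let
$$\Delta(k)=\min\left\{\frac mk+\sqrt{\ln m},\quad\sqrt{k\ln\left(e+\frac m{k^{3/2}}\right)}+\ln m\right\}.$$

**Theorem 12.** There is a deterministic polynomial-time algorithm for Borda bribery with the following property. For every integer $k\ge\max\{1,MBS\}$, its output makes $p$ the sole winner and bribes at most $k+O(\Delta(k))$ voters. Moreover, $\Delta(k)=O(m^{1/3})$ uniformly in $k$.

*Proof.* The algorithm attempts the construction of Theorem 11 for every size $k'\le n$, and returns the smallest bribery that works. Bribing everyone is always available as a fallback.

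Write $\Delta=\Delta(k)$, and note that $\Delta\ge1$. Let $J=\lceil K_5\Delta\rceil$, where $K_5\ge2K_2$ is chosen below. If $k+J>n$, the fallback suffices. Otherwise Proposition 6 gives $L(k+J)\ge J/2$, and it is enough to show that $D(k+J)\le J/(2K_4)$.

If $\Delta$ is given by its first expression, then $D(k+J)\le\Delta$. If it is given by the second, then $1\le\ln m\le\Delta$, and
$$(k+J)\ln\left(e+\frac m{(k+J)^{3/2}}\right)\le k\ln\left(e+\frac m{k^{3/2}}\right)+2J\ln m .$$
So in both cases
$$D(k+J)\le\Delta+\sqrt{2J\Delta}\le J\left(1/K_5+\sqrt{2/K_5}\right).$$
This is at most $J/(2K_4)$ when $K_5$ is large enough.

For the last assertion, use the first expression for $\Delta$ when $k\ge m^{2/3}$. When $k=\alpha m^{2/3}$ with $\alpha<1$, use the second, noting that $\alpha\ln(e+\alpha^{-3/2})$ is bounded on $(0,1]$. ∎

## 4. Hardness of closer approximation

We now show that the errors in Theorem 12 are unavoidable. We first construct a system of equations that is either exactly solvable in $\pm1$ variables or far from solvable, and then encode it in an election. The first step uses the idea of Charikar, Newman and Nikolov [3] of multiplying a sparse system by a Hadamard matrix.

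The starting point is the following form of the PCP theorem [6, Proposition 2.1.2]. Consider 3-CNF formulas in which each clause has three distinct variables and each variable occurs in exactly five clauses. There is a constant $\delta>0$ for which it is NP-hard to distinguish the satisfiable formulas from those in which every assignment falsifies at least a fraction $\delta$ of the clauses. We call the latter formulas *far from satisfiable*.

Take such a formula with $M$ clauses, and represent true and false by $1$ and $-1$. Give each clause $\gamma$ two extra $\pm1$ variables $u_\gamma$ and $v_\gamma$. There are now $N\le3M$ variables, forming a vector $x$. If $\gamma$ has literals $l_1,l_2,l_3$, put
$$r_\gamma(x)=l_1+l_2+l_3+u_\gamma+v_\gamma-1 .$$
For a satisfied clause, the extra variables can be chosen to make $r_\gamma=0$. A falsified clause always has $r_\gamma\le-2$.

For any $t\times M$ matrix $H$ with entries $\pm1$, we can write
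$$\tfrac15H\,r(x)=Ax-b,\qquad\text{where }|A_{ji}|\le1\text{ and }|b_j|\le N .$$
If the formula is satisfiable, then $Ax=b$ has a solution in $\{-1,1\}^N$. We say that $(A,b)$ has *gap* $G$ if $\|Ax-b\|_\infty\ge G$ for all $x\in\{-1,1\}^N$.

**Proposition 13.** Suppose that the formula is far from satisfiable.

(i) Let $t<2M$ be the least power of 2 that is at least $M$, and let $H$ consist of $M$ columns of a $t\times t$ Hadamard matrix. Then $(A,b)$ has gap $\frac25\sqrt{\delta M}$.

(ii) Let $\ell$ be an integer with $1\le\ell\le\delta M$, and let $H$ have $t=6M\cdot11^\ell$ rows of independent uniform signs. Then, with probability at least $1-(2/e)^{3M}$, $(A,b)$ has gap $\frac15\sqrt{\delta M\ell/2}$.

*Proof.* For (i), note that $\|Hr\|_2^2=t\|r\|_2^2\ge4\delta Mt$. So some entry of $Hr$ has absolute value at least $2\sqrt{\delta M}$.

For (ii), fix $x$, and choose $\ell$ disjoint groups of falsified clauses, each of size at least $\delta M/(2\ell)$. Consider one row of $H$, and let $X$ be the contribution of one group to the corresponding entry of $Hr$. Then $X$ is symmetric, its variance $V$ is at least $2\delta M/\ell$, and $E[X^4]\le3V^2$. The Paley–Zygmund inequality gives
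$$\Pr\left(X\ge\tfrac12\sqrt V\right)\ge\tfrac3{32}>\tfrac1{11}.$$

The groups contribute independently, and the remaining clauses contribute a non-negative amount with probability at least $\frac12$. So each entry of $Hr$ is at least $\sqrt{\delta M\ell/2}$ with probability at least $\frac12\,11^{-\ell}$. The probability that all $t$ rows fail is at most $e^{-3M}$. There are at most $2^{3M}$ choices of $x$, and the result follows. ∎

**Proposition 14.** Let $A$ be a $t\times N$ matrix with entries in $[-1,1]$, and let $|b_j|\le N$ for all $j$. Let $k\ge\max\{N,2\}$ and $m$ be integers, and suppose that
$$\theta=\frac{2t+1}{m-1}$$
lies in $(0,\frac1{20}]$. One can construct, in time polynomial in $k$, $m$ and the size of $(A,b)$, a Borda election with $m$ candidates and $4k$ voters such that:

(i) if $Ax=b$ for some $x\in\{-1,1\}^N$, then $p$ can be made the sole winner by bribing at most $k+9k\theta+1$ voters;

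(ii) if $(A,b)$ has gap $G\ge0$, then $MBS\ge k+G/24-6k\theta$.

*Proof.* Add zero columns to $A$ until it has $2k$ columns. The *special* candidates are $p$ and two rivals $c_j^+,c_j^-$ for each row $j$. All other candidates are *dummies*. For each column $i$ there are two voters, who are meant to give the special candidates the following *ideal* scores.

| | $p$ | $c_j^\pm$ |
|---|---|---|
| voter $i$ of type I | $0$ | $\frac12\pm\frac18A_{ji}$ |
| voter $i$ of type II | $\frac58$ | $\frac78\mp\frac1{16}\left(A_{ji}-\frac{b_j}{2k}\right)$ |

All the ideal scores lie in $[0,1]$. To form a ballot, place the $2t+1$ special candidates one at a time, each in the free position whose score is nearest to its ideal score. The actual scores are then within $\theta$ of the ideal ones. The dummies fill the other positions, in one fixed order for type I and in the reverse order for type II.

Declare the ideal scores on a bribed ballot to be 1 for $p$ and 0 for each $c_j^\pm$. Suppose that only type I voters are bribed, with indicator vector $z$, and put $x=2z-\mathbf 1$. Then the ideal lead of $c_j^\pm$ over $p$ is
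$$\sum_i\left(\tfrac12\pm\tfrac18A_{ji}\right)+\sum_i\left(\tfrac14\mp\tfrac1{16}\left(A_{ji}-\tfrac{b_j}{2k}\right)\right)-\sum_iz_i\left(\tfrac32\pm\tfrac18A_{ji}\right),$$
which simplifies to
$$\tfrac32\Big(k-\sum_iz_i\Big)\mp\tfrac1{16}(Ax-b)_j .\tag{3}$$
Bribing a type II voter as well reduces this lead by at most $1+\frac38<\frac32$.

To prove (ii), consider any bribed set $B$. By (3), some $c_j^\pm$ has an ideal lead of at least $\frac32(k-|B|)+G/16$. Each unbribed ballot alters this lead by at most $2\theta$, and no bribed ballot can help $p$ by more than its ideal version does. So a successful bribery must have
$$\tfrac32(k-|B|)+G/16-8k\theta\le0 ,$$
and (ii) follows.

To prove (i), extend the solution $x$ to the zero columns so that its $2k$ entries sum to zero. This is possible because there are at least $N$ added columns, and their number has the same parity as $N$. Bribe the $k$ type I voters with $x_i=1$. Each of them ranks $p$ first, then the dummies in their previous order, and then the $c_j^\pm$.

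All the special candidates' scores on all ballots are within $\theta$ of the ideal ones. By (3), each $c_j^\pm$ now leads $p$ by at most $8k\theta$.

The two voters of each column rank the dummies in opposite orders, so together they give any dummy at most $1+\theta$ points. A dummy's total is therefore at most $2k(1+\theta)$. The total for $p$ is at least $k+2k(\frac58-\theta)$, which is larger because $\theta<\frac1{16}$.

Finally, bribe $\lfloor9k\theta\rfloor+1\le k$ more type I voters, and have each move $p$ to the top. Each of them raises the score of $p$ by at least $1-\theta$ and raises no other score. The total gain exceeds $8k\theta$, so $p$ is the sole winner. ∎

**Theorem 15.** Fix a rational $\kappa\in(0,1)$. There is a constant $\alpha>0$ such that the following hold, even for Borda elections with $\alpha m^\kappa\le MBS\le m^\kappa/\alpha$.

(i) Unless P = NP, no polynomial-time algorithm estimates $MBS$ to within $\alpha\min\{m^{\kappa/2},\,m^{1-\kappa}\}$.

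(ii) If $\kappa<2/3$ and $\mathrm{NP}\not\subseteq\mathrm{BPP}$, no bounded-error randomized polynomial-time algorithm estimates $MBS$ to within $\alpha\sqrt{m^\kappa\ln m}$.

*Proof.* We may assume that the formula has many clauses. We apply Proposition 14 to the systems of Proposition 13, and write $G$ for the gap given there.

Every election constructed has $0.7k\le MBS\le4k$, by part (ii) of Proposition 14 with gap 0. If the parameters satisfy
$$15k\theta+1\le G/48 ,\tag{4}$$
then the bounds for the satisfiable and far-from-satisfiable cases differ by at least $G/48$. An estimate with error at most $G/100$ would distinguish the two cases. In each choice of parameters below, $k\ge3M\ge N$, both $k$ and $m$ are polynomial in $M$, $k=\Theta(m^\kappa)$, and $\theta\to0$ as $M\to\infty$.

For (i), use the Hadamard matrix. Then $2t+1\le4M$ and $G=\Theta(\sqrt M)$. Let $\Lambda$ be a large constant.

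- If $\kappa\le2/3$, take $k=3M$ and $m=\lceil\Lambda k^{1/\kappa}\rceil$. Then $\sqrt M=\Theta(m^{\kappa/2})$.
- If $\kappa>2/3$, take $k=\lceil(3M)^{\kappa/(2-2\kappa)}\rceil$ and $m=\lceil\Lambda k\sqrt M\rceil$. Then $m=\Theta(M^{1/(2-2\kappa)})$, so $\sqrt M=\Theta(m^{1-\kappa})$.

In both cases $k\theta=O(\sqrt M/\Lambda)$, so (4) holds when $\Lambda$ is large enough.

For (ii), write $1/\kappa=3/2+\eta$, where $\eta>0$. Take $k=3M$ and $m=\lceil k^{1/\kappa}\rceil$, and use the random matrix with $\ell=\lfloor\frac\eta2\log_{11}M\rfloor$. Then $t=O(M^{1+\eta/2})$, so $k\theta=O(M^{(1-\eta)/2})$. On the other hand,
$$G=\Theta\big(\sqrt{M\ln M}\big)=\Theta\big(\sqrt{m^\kappa\ln m}\big).$$
So (4) holds. The reduction is always correct for satisfiable formulas. For formulas that are far from satisfiable, it is correct with probability tending to 1. ∎

## 5. Comparison of the upper and lower bounds

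Taking $\kappa=2/3$ in Theorem 15 and comparing with Theorem 12 gives the answer in terms of the number of candidates alone.

**Corollary 16.** For Borda's rule, the minimum bribery size can be approximated in polynomial time with additive error $O(m^{1/3})$. Unless P = NP, it cannot be approximated with additive error $o(m^{1/3})$.

In particular, the additive error of 1 that is available for Borda manipulation [17] has no counterpart for bribery, with any constant in place of 1.

The two theorems also agree, up to constants depending on $\kappa$, throughout the polynomial range.

| Size $k$ of the optimum | Error achieved | Optimal unless |
|---|---|---|
| $\Theta(m^\kappa)$, $0<\kappa<2/3$ | $O(\sqrt{k\ln m})$ | $\mathrm{NP}\subseteq\mathrm{BPP}$ |
| $\Theta(m^\kappa)$, $2/3\le\kappa<1$ | $O(m/k)$ | $\mathrm P=\mathrm{NP}$ |
| at least $m$ | $O(\sqrt{\ln m})$ | no lower bound claimed |

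For small briberies, then, the square root in the bound of Keller, Hassidim and Hazon [8] is necessary. For large ones it is not. When $k=m$, for example, their guarantee is an error of about $\sqrt m$, while ours is $O(\sqrt{\ln m})$.

The change at $m^{2/3}$ has a simple interpretation. Suppose that $t$ rivals are dangerous. Choosing whole voters can disturb each of their scores by about $\sqrt t$. The $k$ new ballots can move about $kt/m$ points from one of these rivals to another, by permuting them among the last $t$ places. The disturbance can be repaired when $kt/m$ exceeds $\sqrt t$, that is, when $\sqrt t$ exceeds $m/k$. So the errors that survive are at most of order $m/k$. They are also limited to roughly $\sqrt k$, and the two limits meet at $k=m^{2/3}$.

## 6. Conclusions

A linear relaxation determines the minimum bribery size for Borda's rule to within $O(m^{1/3})$ voters, and no polynomial-time method achieves a smaller order of error unless P = NP. Rounding the new ballots costs only a bounded number of voters. The rest of the error comes from selecting whole voters to bribe, and it is offset by the freedom that those voters have once they are selected.

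Our bounds are not shown to be tight at the two extremes, where the optimum is $m^{o(1)}$ or at least $m^{1-o(1)}$. In particular, we do not know whether a constant error is attainable when the optimum exceeds $m$. We have not tried to optimize the constants.

The improvement from $\sqrt m$ in Corollary 7 to $m^{1/3}$ relies on the even spacing of the Borda scores, through Proposition 8. Rules with long runs of equal scores, such as $\lfloor m/2\rfloor$-approval, have no such spare room within those runs. It would be interesting to determine the optimal error for every score vector, and so to compare the positional rules by how precisely their briberies can be computed.
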